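# Top eigenvectors in time nnz + (stable rank / gap)²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shift-and-invert preconditioning with SVRG computes the top eigenvector of $A^\top A$, for $A\in\mathbb R^{n\times d}$, in time $\tilde O(\mathrm{nnz}(A)+d\cdot\mathrm{sr}(A)/\mathrm{gap}^2)$. We replace the dimension $d$ by the stable rank $\mathrm{sr}(A)\le d$, both in this bound and in its accelerated form, and keep the $\log(1/\epsilon)$ dependence on the accuracy. The main tool is a multilevel scheme that samples rows and columns simultaneously. The same scheme, together with a matching lower bound, determines the query complexity of the problem under length-squared sampling up to logarithmic factors.

## 1. Introduction

Let $A\in\mathbb R^{n\times d}$ be nonzero. Let $\Sigma=A^\top A$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and unit top eigenvector $v_1$. Write

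$$z=\mathrm{nnz}(A),\qquad f=\|A\|_F^2,\qquad \mathrm{sr}=f/\lambda_1,\qquad \mathrm{gap}=(\lambda_1-\lambda_2)/\lambda_1 .$$

A nonzero $x$ is an *$\epsilon$-approximate top eigenvector* if $x^\top\Sigma x\ge(1-\epsilon)\lambda_1\|x\|^2$. Put $\gamma=\max\{\mathrm{gap},\epsilon\}$.

### Previous results

The Lanczos method takes time $\tilde O(z/\sqrt\gamma)$. To my knowledge, the best known bounds that separate $z$ from $\gamma$ have the form

$$\tilde O\Big(z+\frac{W}{\gamma^2}\Big)\qquad\text{and}\qquad \tilde O\Big(z+\frac{z^{3/4}W^{1/4}}{\sqrt\gamma}\Big),$$

with $W$ as in the first three rows below.

| Source | Assumption on the rows $a$ of $A$ | $W$ |
|---|---|---|
| Jin, Kakade, Musco, Netrapalli, Sidford [1]; Garber et al. [3] | none | $d\cdot \mathrm{sr}$ |
| the same | at most $s$ nonzeros | $s\cdot\mathrm{sr}$ |
| Gupta, Sidford [4] | $\lVert a\rVert_1^2\le s\lVert a\rVert_2^2$ | $(s+\sqrt{s\cdot \mathrm{sr}})\,\mathrm{sr}$ |
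| **This paper** | **none** | $\mathrm{sr}^2$ |

Garber and Hazan [2] found the shift-and-invert approach independently of [1]. The merged paper [3] includes the gap-free bounds.

Sublinear algorithms that sample a submatrix [5, 6] estimate eigenvalues to additive error $\delta\|A\|_F$ from $\tilde O(\delta^{-4})$ entries. For relative error $\epsilon$ in the top singular value, this is $\tilde O(\mathrm{sr}^2/\epsilon^4)$ entries. Additive-error eigenvector versions appear in [7, 8]. Quantum-inspired algorithms [9] also scale as $\mathrm{sr}^2$. All of these depend polynomially on $1/\epsilon$, even when the gap is large.

### New results

We count exact arithmetic operations, including square roots and the generation of uniform and Gaussian variables. We do not use fast matrix multiplication.

**Theorem 1.** Given only the nonzero entries of $A$ and $\epsilon,p\in(0,1/2)$, a randomized algorithm returns, with probability at least $1-p$, an $\epsilon$-approximate top eigenvector in time

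$$\tilde O\Big(\Big[z+z^{3/4}\sqrt{\frac{\mathrm{sr}}{\gamma}}\Big]\log\frac1\epsilon\Big)\ \le\ \tilde O\Big(\Big[z+\frac{\mathrm{sr}^2}{\gamma^2}\Big]\log\frac1\epsilon\Big).$$

Here $\tilde O$ hides factors polylogarithmic in $z/(\gamma p)$.

This improves the gap-dependent terms in the two offline theorems of [1] by factors $d/\mathrm{sr}$ and $(d/\mathrm{sr})^{1/4}$. It improves the sparsity-dependent bounds whenever $s\gg\mathrm{sr}$. Those bounds remain better when $s\ll\mathrm{sr}$.

For general dense $n\times n$ matrices, the range of nearly linear time grows from $\mathrm{gap}\gtrsim\sqrt{\mathrm{sr}/n}$ to $\mathrm{gap}\gtrsim\mathrm{sr}/n$. For example, when $\mathrm{sr}=1/\mathrm{gap}=\sqrt n$, the Lanczos bound is $n^{2.25}$, the bounds of [1, 3, 4] are $n^{2.125}$, and ours is $\tilde O(n^2)$.

In the *sampling model*, an algorithm knows $f$ and can query entries, row norms and column norms of $A$. It can also sample a row or column index with probability proportional to its squared norm. Each operation has unit cost.

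**Theorem 2.** In the sampling model, given $r\ge\mathrm{sr}$ and $\epsilon\in(0,1/2)$, one can compute in time $\tilde O(r^2/\epsilon^2)$ a vector $u$ with $\tilde O(r/\epsilon)$ nonzeros such that $A^\top u$ is an $\epsilon$-approximate top eigenvector with probability at least $3/4$. Writing out $A^\top u$ brings the total time to $\tilde O(r^2/\epsilon^2+dr/\epsilon)$. The hidden factors are polylogarithmic in $dr/\epsilon$.

**Theorem 3.** There are constants $r_0,\epsilon_0>0$ such that the following holds for all integers $d\ge r\ge r_0$, all $0<\epsilon\le\epsilon_0$, and all sufficiently large $n$. Suppose a possibly adaptive algorithm in the sampling model writes out an $\epsilon$-approximate top eigenvector with probability at least $2/3$ for every $n\times d$ matrix with $\mathrm{sr}\le r$. Then it makes $\Omega(r^2/\epsilon^2+dr/\epsilon)$ entry queries in the worst case.

Related lower bounds were known for additive error [7, 8], and for sampling from the top eigenvector at constant accuracy [10]. Theorem 3 concerns queries only. It does not show that Theorem 1 is optimal among algorithms that read all of $A$.

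### The idea

Consider an iteration that alternates multiplication by $A$ and $A^\top$ for about $1/\gamma$ steps. It tolerates relative variance about $\gamma$ per step, so each vector can be subsampled to $\mathrm{sr}/\gamma$ coordinates. Done directly, a step reads a square block of $\mathrm{sr}^2/\gamma^2$ entries, and the total cost is $\mathrm{sr}^2/\gamma^3$.

We instead keep the iterate at several resolutions. Accurate, expensive versions are evaluated at few coordinates, and crude, cheap versions at many. A step then reads a logarithmic number of rectangles, each of area $\tilde O(\mathrm{sr}^2/\gamma)$. The error in a step is a product of two sampling errors, and so it stays small.

Telescoping over sample sizes comes from multilevel and multi-index Monte Carlo [11, 12]. The new ingredients are the recursion (2) and its stability inequality, Lemma 5. The outer layers adapt known techniques: shift-and-invert with a shrinking shift [1–3], and inexact acceleration [13, 14]. We prove the versions we need.

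## 2. The multilevel step

Let $M$ be a symmetric matrix with no zero column, and set $\pi_i=\|M\mathbf e_i\|^2/\|M\|_F^2$. Fix integers $m\ge6\|M\|_F^2$ and $L\ge1$, and put

$$\eta=L2^{-L}.$$

For any $\eta_0\le1/16$, we can make $\eta\le\eta_0$ with $2^L=O(\eta_0^{-1}\log\eta_0^{-1})$.

Draw independent indices $i_1,\dots,i_{2^Lm}$ from $\pi$, and define the nested averages

$$D_j=\frac1{2^jm}\sum_{a=1}^{2^jm}\frac{\mathbf e_{i_a}\mathbf e_{i_a}^\top}{\pi_{i_a}}\quad(0\le j\le L),\qquad D_{L+1}=I.$$

Let $\Delta_0=D_0$, and let $\Delta_j=D_j-D_{j-1}$ for $1\le j\le L+1$. Then $\sum_{j=0}^{L+1}\Delta_j=I$, and $\mathbb E\Delta_j=0$ for $j\ge1$.

**Lemma 4.** For fixed vectors $q_1,\dots,q_{L+1}$,

$$\mathbb E\Big\|M\sum_{j=1}^{L+1}\Delta_jq_j\Big\|^2\le\frac16\Big(\sum_{j=1}^L2^{-j}\|q_j\|^2+2^{-L}\|q_{L+1}\|^2\Big).\tag{1}$$

*Proof.* Let $X=\mathbf e_i\mathbf e_i^\top/\pi_i$ with $i\sim\pi$. Then $\mathbb EX=I$, and

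$$\Gamma:=\mathbb E[(X-I)M^2(X-I)]=\|M\|_F^2I-M^2\preceq (m/6)I .$$

Put $c_k=2^{-k}/m$ for $k\le L$, and $c_{L+1}=0$. The samples are independent and the averages are nested, so

$$\mathbb E[(D_j-I)M^2(D_k-I)]=c_{\max(j,k)}\Gamma .$$

Take differences. For $j,k\ge1$, the matrix $\mathbb E[\Delta_jM^2\Delta_k]$ is $0$ if $j\ne k$, and is $(c_{j-1}-c_j)\Gamma$ if $j=k$. Expanding the square gives (1). ∎

A *state* is a list of vectors $(y_0,\dots,y_L)$. Its *iterate* $x$ and its *spread* $V$ are

$$x=y_L,\qquad V=\sum_{j=1}^L2^{-j}\|y_{L-j}-x\|^2 .$$

Given a vector $c$, a *step* draws fresh indices and forms the state

$$y'_\ell=c+M\sum_{j=0}^{\ell}\Delta_j\,y_{L-j}\qquad(0\le\ell\le L).\tag{2}$$

"Starting from $x_0$" means that initially every $y_\ell$ equals $x_0$, so that $V=0$.

**Lemma 5.** Conditionally on the current state, the new iterate is $x'=c+Mx+\xi$, where $\mathbb E\xi=0$ and

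$$\mathbb E\big[\|\xi\|^2+V'\big]\le\tfrac12\big(V+\eta\|x\|^2\big).\tag{3}$$

*Proof.* Since $\sum_{j=0}^L\Delta_j=I-\Delta_{L+1}$ and $y_L=x$,

$$\xi=M\Big(\sum_{j=1}^L\Delta_j(y_{L-j}-x)-\Delta_{L+1}x\Big).$$

Thus $\mathbb E\xi=0$, and (1) gives $\mathbb E\|\xi\|^2\le\frac16(V+\eta\|x\|^2)$.

Next, $x'-y'_\ell=M\sum_{j=\ell+1}^L\Delta_jy_{L-j}$. Using (1) and $\sum_{\ell<j}2^\ell\le2^j$,

$$\mathbb EV'\le\frac16\sum_{\ell=0}^{L-1}2^{\ell-L}\sum_{j=\ell+1}^L2^{-j}\|y_{L-j}\|^2\le\frac{2^{-L}}6\sum_{j=1}^L\|y_{L-j}\|^2 .$$

Now $\|y_{L-j}\|^2\le2\|y_{L-j}-x\|^2+2\|x\|^2$ and $2^{-L}\le2^{-j}$. Hence $\mathbb EV'\le\frac13(V+\eta\|x\|^2)$. Add the two bounds. ∎

**Cost of a step.** We never write out the vectors $y_\ell$. After any step, $y_\ell=c+Mu_\ell$, where $u_\ell$ is supported on the first $2^\ell m$ indices drawn in that step. We store only the $u_\ell$.

To compute $\Delta_jy_{L-j}$ we need at most $2^jm$ coordinates of $y_{L-j}$. Each requires one coordinate of $c$ and at most $2^{L-j}m$ entries of $M$. In the first step, we read coordinates of $x_0$ directly. The new vectors $u_\ell$ are the partial sums of the $\Delta_jy_{L-j}$. A step therefore uses

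$$O(L\,2^Lm^2)\tag{4}$$

samples, lookups and arithmetic operations.

We apply this to multiples of

$$H=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix},\qquad \|H\|^2=\lambda_1,\qquad\|H\|_F^2=2f,$$

after deleting the zero rows and columns of $A$. For an explicit input we then have $n,d\le z$. After $\tilde O(z)$ preprocessing, binary search implements each lookup and each sample in logarithmic time.

## 3. Shifted linear systems

In this section we are given a vector $b$ and numbers $\mu,h$ with $0<h\le\mu-\lambda_1$. Put $B=\mu I-\Sigma$ and $w^*=B^{-1}b$.

For $\zeta\in(0,1/2)$, a *$\zeta$-solution* is a random vector $w$ with $\mathbb E\|w-w^*\|^2\le\zeta^2\|w^*\|^2$. Here $\tilde O$ hides factors polylogarithmic in $zf/(h\zeta)$.

**Lemma 6.** If $\mu\le3f$, a $\zeta$-solution can be computed in time $\tilde O(z+f^2/h^2)$.

*Proof.* Set $M=H/\sqrt\mu$ and $\alpha=h/\mu$, so that $\|M\|^2\le1-\alpha$. Take $m=\lceil12f/\mu\rceil=O(f/\mu)$, and choose $L$ so that $\eta\le\alpha/16$.

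Consider any system $(I-M)x^*=c$. Run (2) starting from $0$, and let $\Phi=\|x-x^*\|^2+V$. Since $x'-x^*=M(x-x^*)+\xi$, Lemma 5 gives

$$\mathbb E\Phi'\le(1-\alpha)\|x-x^*\|^2+\frac V2+\frac\eta2\|x\|^2\le\Big(1-\frac\alpha2\Big)\Phi+\frac\alpha{16}\|x^*\|^2 .$$

The second inequality uses $\|x\|^2\le2\|x-x^*\|^2+2\|x^*\|^2$. After $\lceil5/\alpha\rceil$ steps,

$$\mathbb E\|x-x^*\|^2\le\big(e^{-5/2}+\tfrac18\big)\|x^*\|^2\le\tfrac14\|x^*\|^2 .$$

By (4), these steps cost $\tilde O(m^2/\alpha^2)=\tilde O(f^2/h^2)$.

Now write out $x$ and the residual $c-(I-M)x$, in time $O(z)$. Repeat the procedure with the residual as right-hand side, and add the result to $x$. Each such round divides the expected squared error by at least $4$.

Finally, take $c=(0,b/\mu)$. Then $x^*=(Aw^*/\sqrt\mu,\ w^*)$ and $\|x^*\|^2\le2\|w^*\|^2$. So $O(\log(1/\zeta))$ rounds suffice. ∎

**Lemma 7.** If $\mu\le2f$, a $\zeta$-solution can be computed in time $\tilde O(z+z^{3/4}\sqrt{f/h})$.

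*Proof.* Let $\tau=f/\sqrt z$. If $\tau\le h$, Lemma 6 takes time $\tilde O(z)$. So assume $\tau>h$, and put

$$R=(B+\tau I)^{-1},\qquad \rho=\frac{\tau}{\tau+h},\qquad X=\frac{\tau R}{\rho},\qquad S=\frac{2\tau}h .$$

Then $\|X\|\le1$ and $w^*=R(b+\tau w^*)$. Define $\omega\in(0,1)$ by $2\omega/(1+\omega^2)=\rho$. It satisfies

$$(1-\omega)^2=(1+\omega^2)(1-\rho)\ge1/S .$$

Set $w_{-1}=w_0=0$ and iterate

$$w_{j+1}=(1+\omega^2)\,\tilde w_j-\omega^2w_{j-1},$$

where $\tilde w_j$ is a $\zeta'$-solution for $R(b+\tau w_j)$ and $\zeta'=\zeta/(16S^2)$. By Lemma 6 with parameters $(\mu+\tau,\tau)$, an iteration costs $\tilde O(z)$.

Write $\|Y\|_{L^2}=(\mathbb E\|Y\|^2)^{1/2}$ and $e_j=w_j-w^*$. Since $R(b+\tau w_j)=w^*+\rho Xe_j$,

$$e_{j+1}=2\omega Xe_j-\omega^2e_{j-1}+\xi_j,\qquad \|\xi_j\|_{L^2}\le2\zeta'\big(\|w^*\|+\|e_j\|_{L^2}\big).$$

Let $G_j=\omega^jU_j(X)$, where $U_j$ is the Chebyshev polynomial of the second kind, and let $G_{-1}=0$. The Chebyshev recurrence gives

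$$e_j=-(G_j-\omega^2G_{j-1})w^*+\sum_{i=0}^{j-1}G_{j-1-i}\,\xi_i .$$

Also $\|G_j\|\le(j+1)\omega^j$ and $\sum_j(j+1)\omega^j=(1-\omega)^{-2}\le S$.

Suppose inductively that $\|e_i\|_{L^2}\le3S\|w^*\|$ for all $i<j$. Then

$$\|e_j\|_{L^2}\le\big(2(j+1)\omega^j+8\zeta'S^2\big)\|w^*\|=\big(2(j+1)\omega^j+\zeta/2\big)\|w^*\| .$$

This is at most $3S\|w^*\|$, which completes the induction. It is at most $\zeta\|w^*\|$ for a suitable $j=O(\sqrt S\log(S/\zeta))$. The total time is $\tilde O(z\sqrt S)=\tilde O(z^{3/4}\sqrt{f/h})$. ∎

**Verified solves.** We have $\|B\|\le\mu$ and $\|w^*\|\le\|b\|/h$. By Markov's inequality, a $\zeta h/(2\mu)$-solution therefore satisfies

$$\|Bw-b\|\le\zeta\|b\|\tag{5}$$

with probability at least $3/4$. Condition (5) can be checked in time $O(z)$. A *verified solve with tolerance $\zeta$* repeats Lemma 7 until (5) holds.

## 4. Proof of Theorem 1

### The algorithm

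Assume $d\ge2$, since otherwise the problem is trivial. Draw a uniformly random unit vector $g\in\mathbb R^d$, and set $\beta=p/(2\sqrt d)$, $\mu=2f$ and $h=f$.

The algorithm runs in stages. A stage sets $B=\mu I-\Sigma$, $K=\mu/(\beta h)$ and $x_0=g$. For $j=0,1,\dots$, it computes

$$\theta_j=x_j^\top\Sigma x_j,\qquad q_j=\Sigma x_j-\theta_jx_j,$$

and applies the first rule below whose condition holds.

1. If $\|q_j\|\le\epsilon\beta\theta_j/2$ or $\theta_j\ge(1-\epsilon)\mu$, return $x_j$.
2. If $\|q_j\|>K\mu(3/4)^j$, start a new stage with $h'=(\mu-\theta_j)/6$ and $\mu'=\mu-h'$.
3. Otherwise, obtain $w_j$ from a verified solve of $Bw=q_j$ with tolerance $1/(16K^2)$. Set $x_{j+1}=(x_j+w_j)/\|x_j+w_j\|$.

The standard bound $\Pr[|v_1^\top g|<\beta]\le\beta\sqrt d=p/2$ lets us condition on $v_1^\top g\ge\beta$, after choosing the sign of $v_1$. The analysis is then deterministic, apart from the number of attempts made by the verified solves.

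Write $\delta=\mu-\lambda_1$. We show that every stage satisfies

$$\mu\le2f,\qquad h\le\delta\le5h,\qquad\delta\ge\gamma\lambda_1/6.\tag{6}$$

This holds initially, because then $f\le\delta\le2f$.

### Within a stage

Assume (6). Let $G=\delta B^{-1}$, and let $\Pi$ project onto the eigenvectors of $\Sigma$ with eigenvalue at most $\lambda_1-\delta$. Then $\|G\|=1$, $Gv_1=v_1$ and $\|\Pi Gx\|\le\frac12\|\Pi x\|$ for all $x$.

Since $q_j=(\mu-\theta_j)x_j-Bx_j$, we have

$$x_j+B^{-1}q_j=\frac{\mu-\theta_j}{\delta}\,Gx_j,$$

and the scalar factor is at least $1$. So whenever rule 3 applies, $x_j+w_j$ is a positive multiple of $Gx_j+e_j$, where

$$\|e_j\|\le\|w_j-B^{-1}q_j\|\le\frac{\|q_j\|}{16K^2h}\le\frac\beta{16}\Big(\frac34\Big)^j .$$

In particular $\sum_j\|e_j\|\le\beta/4$. Let $\alpha_j=v_1^\top x_j$. By induction,

$$\alpha_{j+1}\ge\frac{\alpha_j-\|e_j\|}{1+\|e_j\|}\ge\alpha_j-2\|e_j\|,\qquad\text{and so}\qquad\alpha_j\ge\beta/2\ \text{ for all } j.\tag{7}$$

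Let $t_j=\|\Pi x_j\|/\alpha_j$, so that $t_0\le1/\beta$. Since $\|e_j\|/\alpha_j\le\frac18(3/4)^j$,

$$t_{j+1}\le\frac{t_j/2+\|e_j\|/\alpha_j}{1-\|e_j\|/\alpha_j}\le\frac47t_j+\frac17\Big(\frac34\Big)^j .$$

As $5/7<3/4$, induction gives

$$\|\Pi x_j\|\le t_j\le(3/4)^j/\beta.\tag{8}$$

### Correctness

We have $\|q_j\|\ge v_1^\top q_j=\alpha_j(\lambda_1-\theta_j)$. By (7), the first condition of rule 1 implies $\lambda_1-\theta_j\le\epsilon\lambda_1$. The second condition implies the same, because $\mu>\lambda_1$.

### Passing to the next stage

Suppose rule 2 applies at step $j$. Since $\|q_j\|\le\lambda_1<\mu$, we have $K(3/4)^j<1$. Then (8) gives $\|\Pi x_j\|\le h/\mu$, and so

$$\delta\le\mu-\theta_j\le2\delta+\lambda_1\|\Pi x_j\|^2\le3\delta .$$

Hence $h'\in[\delta/6,\delta/2]$. The new distance $\delta'=\delta-h'$ therefore satisfies $h'\le\delta'\le5h'$ and $\delta/2\le\delta'\le5\delta/6$.

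Rule 1 did not apply, so $\epsilon\lambda_1<\mu-\theta_j\le3\delta$. We also claim that $\delta>\mathrm{gap}\cdot\lambda_1$. Otherwise $\Pi=I-v_1v_1^\top$. Because $\theta_j$ minimizes $\|(\Sigma-\theta I)x_j\|$ over $\theta$, (8) would then give

$$\|q_j\|\le\|(\Sigma-\lambda_1I)x_j\|\le\lambda_1\|\Pi x_j\|\le K\mu(3/4)^j,$$

contradicting rule 2. Thus $\delta>\gamma\lambda_1/3$, and (6) holds in the next stage.

### Running time

The distance $\delta$ starts below $2f$, shrinks by a factor of at least $6/5$ per stage, and stays above $\gamma\lambda_1/6$. So there are $O(\log(2\,\mathrm{sr}/\gamma))$ stages. In each stage, $f/h\le30\,\mathrm{sr}/\gamma$ and $K\le60\,\mathrm{sr}/(\beta\gamma)$.

By (7), $\theta_j\ge\beta^2\lambda_1/4$. Rule 3 can therefore apply only if

$$\epsilon\beta^3\lambda_1/8<\|q_j\|\le K\mu(3/4)^j,$$

which forces $j=O(\log(d/(\epsilon p)))$. The total number of verified solves is at most

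$$N=O\big(\log(2\,\mathrm{sr}/\gamma)\cdot\log(d/(\epsilon p))\big).$$

Each attempt succeeds with conditional probability at least $3/4$. By a Chernoff bound, $O(N+\log(1/p))$ attempts suffice with probability at least $1-p/2$. By Lemma 7, each attempt costs $\tilde O(z+z^{3/4}\sqrt{\mathrm{sr}/\gamma})$.

This proves the first bound of Theorem 1. The second follows from $z^{3/4}(\mathrm{sr}^2/\gamma^2)^{1/4}\le z+\mathrm{sr}^2/\gamma^2$. ∎

## 5. Proof of Theorem 2

We run (2) as a power method and return a random iterate. Comparing norm growth with growth along $v_1$ is familiar from analyses of Oja's algorithm [15, 16].

Set

$$\Lambda=11+\ln d,\qquad J=\lceil10\Lambda/\epsilon\rceil,\qquad T=2J+2,\qquad m=\lceil12r\rceil,$$

and choose $L$ so that $\eta T\le1/100$. Let $M=H/\sqrt{\lambda_1}$ and $c=0$. Run $T$ steps starting from $x_0=(0,g)$, where $g$ is a standard Gaussian vector whose coordinates are generated on demand. Return $x_t$ for a uniformly random $t\in\{2,4,\dots,2J\}$.

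The algorithm does not need $\lambda_1$, because using $H$ in place of $M$ only rescales each state. It also never samples a zero row or column.

For even $t\ge2$, the stored representation gives $x_t=(0,A^\top u)$, where $u$ has at most $2^Lm=\tilde O(r/\epsilon)$ nonzeros. By (4), the time is $\tilde O(T^2m^2)=\tilde O(r^2/\epsilon^2)$. It remains to bound the failure probability.

**Poor iterates shrink the norm.** Let $\Phi_t=\|x_t\|^2+V_t$ and

$$a_t=\frac{\|x_t\|^2-\|Mx_t\|^2+V_t/2}{\Phi_t}\ \ge0,$$

with $a_t=1$ if $\Phi_t=0$. Since $\epsilon<1/2$, the inequality $a_t\le\epsilon$ implies $x_t\ne0$ and $\|Mx_t\|^2\ge(1-\epsilon)\|x_t\|^2$. For even $t\ge 2$, this is the required guarantee.

By Lemma 5, conditionally on the past,

$$\mathbb E\Phi_{t+1}\le\|Mx_t\|^2+\tfrac12V_t+\tfrac\eta2\|x_t\|^2\le e^{\eta-a_t}\Phi_t.\tag{9}$$

Hence $\mathbb E[\Phi_T\exp(\sum_{t<T}a_t)]\le e^{0.01}d$. With probability at least $0.95$,

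$$\Phi_T\exp\Big(\sum_{t<T}a_t\Big)\le21d.\tag{10}$$

**The norm does not shrink much.** The recursion is linear, so $x_T=Px_0$ for a random matrix $P$ independent of $g$. Let $v=(0,v_1)$, and consider the run starting from $v$.

Lemma 5 gives $\mathbb EPv=M^Tv=v$, since $M^2v=v$ and $T$ is even. Inequality (9) gives $\mathbb E\|Pv\|^2\le e^{0.01}$. Thus $\mathbb E\|Pv-v\|^2\le e^{0.01}-1$, and by Markov's inequality $v^\top Pv\ge1/2$ with probability at least $0.95$.

For any such $P$, the variable $v^\top Px_0$ is a centered Gaussian with standard deviation at least $v^\top Pv\ge1/2$. Its absolute value is at least $1/40$ with probability at least $0.96$. In that case $\Phi_T\ge1/1600$.

**Conclusion.** Combining this with (10), with probability at least $0.86$,

$$\sum_{t<T}a_t\le\ln(33600\,d)\le\Lambda .$$

Then at most $\Lambda/\epsilon\le J/10$ indices have $a_t>\epsilon$. The algorithm therefore succeeds with probability at least $0.76$. ∎

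## 6. Proof of Theorem 3

We prove the two terms separately, using a common setup.

Draw $s\in\{\pm1\}^k$ uniformly. Given $s$, the rows of $A$ are independent and identically distributed, with second-moment matrix $C_s$. The entries are $\pm1$ in a fixed set of columns and $0$ elsewhere, so norm queries and samples reveal nothing.

As $n\to\infty$, $A^\top A/n\to C_s$ in probability. So for large $n$, with probability at least $0.99$, every $\epsilon$-approximate top eigenvector of $A^\top A$ is $2\epsilon$-approximate for $C_s$. In both constructions we will check the following.

- With probability tending to $1$, $\mathrm{sr}(A)\le r$.
- A $2\epsilon$-approximate top eigenvector of $C_s$ determines a sign vector within Hamming distance $k/4$ of $s$ or $-s$.

By averaging, we may then fix the algorithm's randomness so that it finds such a sign vector with probability at least $1/2$. Suppose it makes at most $Q$ queries. We may assume that it never repeats a query or queries a zero column.

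By Hoeffding's inequality, a guess independent of $s$ succeeds with probability at most $2e^{-k/8}$. Let $P_s$ be the law of the transcript given $s$. For any reference law $P_0$ and large $k$, Fano's inequality gives

$$\mathbb E_s\,\mathrm{KL}(P_s\,\|\,P_0)\ \ge\ I(s;\text{transcript})\ \ge\ \tfrac12(k/8-\ln2)-\ln2=\Omega(k).\tag{11}$$

We will also use that the divergence of a random sign with mean $a$ from one with mean $b$ is at most their $\chi^2$-divergence, $(a-b)^2/(1-b^2)$.

### The term $r^2/\epsilon^2$

Let $k=r$ and $\theta^2=20\epsilon/r$, and use the first $r$ columns. Row $i$ has a hidden uniform sign $\sigma_i$. Given this sign, its entries are independent with means $\theta\sigma_is_j$. Then $\mathrm{sr}(A)\le\operatorname{rank}A\le r$. On these columns,

$$C_s=(1-\theta^2)I+\theta^2ss^\top,\qquad\lambda_1(C_s)\le2 .$$

**Recovering $s$.** If a $2\epsilon$-approximate vector $x$ makes angle $\phi$ with $s$, then $20\epsilon\sin^2\phi\le4\epsilon$. So some multiple of $x$ is within squared distance $r/5$ of $s$. Its signs differ from $s$ in at most $r/5$ places.

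**Information per query.** Fix $s$. Let $S_i$ be the set of columns queried so far in row $i$, and let $Z_i=\sum_{j\in S_i}s_jA_{ij}$. The posterior mean of $\sigma_i$ is $\tanh(Z_i\operatorname{artanh}\theta)$. So for a new query $(i,j)$, the sign $s_jA_{ij}$ has conditional mean $\nu$ with $|\nu|\le2\theta^2|Z_i|$.

Let $P_0$ answer every query with an independent fair sign. By the chain rule,

$$\mathrm{KL}(P_s\|P_0)\le4\theta^4\,\mathbb E\sum_{\text{queries}}Z_i^2,$$

where $Z_i$ is evaluated in the queried row just before the query.

To bound this sum under adaptivity, consider $\Psi=\sum_i(r-|S_i|)Z_i^2$. It starts at $0$ and stays nonnegative. Its expected change in a query to row $i$ is

$$-Z_i^2+(r-|S_i|-1)(1+2\nu Z_i)\le r-(1-80\epsilon)Z_i^2\le r-\tfrac12Z_i^2,$$

provided $\epsilon\le1/160$. Hence $\mathbb E\sum_{\text{queries}}Z_i^2\le2rQ$, and $\mathrm{KL}(P_s\|P_0)\le3200\,\epsilon^2Q/r$. By (11), $Q=\Omega(r^2/\epsilon^2)$.

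### The term $dr/\epsilon$

Let $k=\lfloor d/2\rfloor$, $\theta=2/\sqrt r$ and $\tau=10\sqrt\epsilon\le1$, and use the first $2k$ columns. All entries are independent, and each row has mean

$$w=\theta\,(\mathbf 1+\tau s,\ \mathbf 1-\tau s),\qquad\|w\|^2=2k\theta^2(1+\tau^2)\ge8k/r\ge1 .$$

On these columns,

$$C_s=ww^\top+I-\operatorname{diag}(w_j^2)=ww^\top+c_0I-E,$$

where $c_0=1-\theta^2(1+\tau^2)\ge0$ and $\|E\|=2\theta^2\tau\le\tau\|w\|^2/k$. The first expression shows that $\|w\|^2\le\lambda_1(C_s)\le2\|w\|^2$. So $\operatorname{tr}C_s/\lambda_1(C_s)\le r/4$, and $\mathrm{sr}(A)\le r$ with probability tending to $1$.

**Recovering $s$.** Let a $2\epsilon$-approximate unit vector $x$ make angle $\phi$ with $\hat w=w/\|w\|$. The matrix $\hat w\hat w^\top-xx^\top$ has nuclear norm $2\sin\phi$, so

$$4\epsilon\|w\|^2\ge\hat w^\top C_s\hat w-x^\top C_sx\ge\|w\|^2\sin^2\phi-2\|E\|\sin\phi .$$

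This gives $\sin\phi\le\tau(1/5+2/k)\le\tau/3$ for $k\ge15$.

Let $y$ be the multiple of $x$ closest to $w$, so that $\|y-w\|^2\le\|w\|^2\tau^2/9$. Every $j\le k$ with $s_j(y_j-y_{k+j})\le0$ contributes at least $2\theta^2\tau^2$ to this squared distance. There are thus at most $k(1+\tau^2)/9\le k/4$ such indices. The signs of $x_j-x_{k+j}$ give the required sign vector.

**Information per query.** Let $P_0$ answer every query with an independent sign of mean $\theta$. Then

$$\mathrm{KL}(P_s\|P_0)\le Q\,\frac{\theta^2\tau^2}{1-\theta^2}=O(Q\epsilon/r).$$

By (11), $Q=\Omega(dr/\epsilon)$. Together with the first bound, this proves Theorem 3. ∎
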